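\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cO}{{\cal O}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cP}{{\cal P}}
\newcommand{\Jl}{J_{\rm loc}}
\newcommand{\sgn}{{\rm sgn}}
\begin{document}
\title{{\bf On the Classification of Integrable Non-local Gases}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
{\bf Abstract}
\end{center}

Brunelli and Das found a gas with a non-local pressure which carries an infinite series of charges beginning with $\int dx\,vu^n$. We determine all the gases with this property, allowing an arbitrary non-local pair potential together with an arbitrary barotropic pressure and capillarity. We show that a single such charge with $n\geq3$, however non-local, leaves only two families. One consists of the Brunelli-Das gas and its isothermal deformations, and the other is Calogero-Sutherland hydrodynamics. In both families we construct the charges of all degrees and prove that they commute. One extra charge is therefore equivalent to a complete hierarchy.

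\section{Introduction:}

A one dimensional gas with velocity $u$ and density $v$, whose particles interact through a pair potential $W$, has the energy
\begin{equation}
H=\frac12\int dx\,vu^2+U\;,\qquad
U=\int dx\left[e(v)+\frac12K(v)v_x^2+\frac12\,v\,(W*v)\right]\;,\label{energy}
\end{equation}
and obeys the equations
\begin{equation}
u_t=-uu_x-\left(\frac{\delta U}{\delta v}\right)_x\;,\qquad v_t=-(uv)_x\;.\label{gas}
\end{equation}
Here $p=v\,de/dv-e$ is the barotropic pressure and $K$ is the capillarity, while $W$ gives a pressure which is non-local in the density. For $e=K=0$ and $W=-|x|/2$, the force is $\partial^{-1}v$ and (\ref{gas}) is the system of Brunelli and Das \cite{BD}. They showed that it is bi-Hamiltonian and has commuting non-local charges $H_{n+1}=\frac1{n!}\int dx\,vu^n+\cdots$. Pavlov \cite{pavlov} identified it with the Gurevich-Zybin system, gave its scalar spectral problem, and integrated the gases whose pressure is any function of $\partial^{-1}v$ alone.

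Two other non-local gases of the form (\ref{gas}) are known to be integrable. The first is the isothermal gas with the same Coulomb force, whose relation to the sine-Gordon equation goes back to G\"otz \cite{gotz}. In the mass coordinate it is, up to scalings and signs, the constant astigmatism equation. This has a zero curvature representation \cite{baran}, two Hamiltonian structures \cite{zykov} and non-local conservation laws \cite{hlavac}. The second is Calogero-Sutherland hydrodynamics \cite{ABW}, a form of the intermediate nonlinear Schr\"odinger equation \cite{PG}.

For finitely many identical particles, a symmetric integral cubic in the momenta is known to force the Weierstrass potential \cite{calogero,oshima,braden}. A perturbative analogue for fermions appears in \cite{bertini}. These results do not decide the question for a gas. Indeed, the Coulomb potential violates the functional equation on which the particle theory rests.

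In this paper, we settle the question for (\ref{gas}). By a charge of degree $n$ we mean a conserved, translation invariant functional
\begin{equation}
I=\frac1{n!}\int dx\,vu^n+(\hbox{a polynomial of degree less than $n$ in $u$})\;.\label{charge}
\end{equation}
No ansatz is made for the lower terms, which may be non-local in both variables and need not be polynomial in $v$. We take $W$ modulo constants and modulo $\delta(x)$, which can be absorbed into $e$, and we take $e$ modulo linear terms. Under the regularity conditions listed in section {\bf 2}, our result is the following.

\medskip
\noindent{\em If $W\neq0$, these three statements are equivalent.

\noindent (i) The gas has a charge of degree $n$ for some $n\geq3$.

\noindent (ii) The gas has charges of all degrees which are in involution.

\noindent (iii) The gas belongs to one of the two families
\begin{align}
&W=-\frac\gamma2|x|\;,&&p=\frac{\sigma v}{1+bv}\;,&&K=0\;,&&\gamma\neq0\;,\quad b\geq0\;,\label{famI}\\
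&W=c\Lambda\;,&&e=av^3\;,&&K=\frac kv\;,&&c^2=24ak\neq0\;.\label{famII}
\end{align}
Here $\Lambda(x)=\partial_x\,{\rm p.v.}\,\frac\nu\pi\coth\nu x$ with $\nu\geq0$, and $\nu=0$ stands for $\partial_x\,{\rm p.v.}\,\frac1{\pi x}$.}
\medskip

The system of \cite{BD} is the member $\gamma=1$, $\sigma=0$ of (\ref{famI}). The integrability of the individual families is known, as described above. The new result is the implication from (i) to (iii), for which we know of no earlier counterpart. Along the way we obtain a closed formula which continues the whole series $H_n$ of \cite{BD} to $\sigma\neq0$.

The paper is arranged in the following way. In section {\bf 2}, we fix the setting and construct the commuting charges, so that (iii) implies (ii) and hence (i). In section {\bf 3}, we show that (i) gives a cubic charge, which is determined up to a fixed function and a skew symmetric operator. In section {\bf 4}, we derive and solve a functional equation for $W$. In section {\bf 5}, we determine $e$ and $K$, which completes the proof. Section {\bf 6} contains some consequences and open questions.

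\section{Commuting Charges:}

Let $\cO$ be the space of smooth functions on the line all of whose derivatives grow at most polynomially. We consider clouds of finite mass. Namely, $u$ and $\log v$ belong to $\cO$, and $\pm(\log v)_x$ is bounded above by a negative constant near $\pm\infty$. The integral over a tail of a function in $v\cO$ is then again of class $v\cO$ on that tail. We write
\[
M=\int dx\,v\;,\qquad m=\partial^{-1}v=\frac12\int dy\,\sgn(x-y)\,v(y)\;,\qquad w=\frac{M^2}8-\frac{m^2}2\;.
\]

We assume that $W$ is an even tempered distribution, smooth for $x\neq0$, which is the second derivative of a locally integrable function. This admits singularities $|x|^{-s}$ with $s<3$. We assume that $e$ and $K$ are smooth for $v>0$. As $v\to0$, the functions $e/v$ and $vK$, and each of their derivatives with respect to $\log v$, are to be bounded by powers of $|\log v|$. These conditions place the force in $\cO$.

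A charge is required to have variational derivatives $I_u\in v\cO$ and $I_v\in\cO$. It must commute with $H$ and with the momentum $\int dx\,uv$ in the bracket
\begin{equation}
\{I,I'\}=\int dx\left(I'_u\,\partial I_v-I_u\,\partial I'_v\right)\;,\label{bracket}
\end{equation}
which is the first Hamiltonian structure of \cite{BD}. For each family, we will give a formal series $Z(\lambda)$ whose coefficients commute and include the momentum and the energy. For the rest of this section, a prime indicates evaluation at a second value $\lambda'$ of the parameter.

Let us begin with (\ref{famI}) for $b=0$, where $e=\sigma v\log v$. Define
\[
s=\left(\tfrac14+\sigma\lambda^2\right)^{1/2}\;,\qquad E_\pm=v^{\frac12\pm s}e^{\pm\lambda u}\;.
\]
The equations of motion give
\[
\partial_tE_\pm+\partial_x\left[\left(u+\frac{s\mp\frac12}\lambda\right)E_\pm\right]=\pm\gamma\lambda mE_\pm\;.
\]
These form a zero curvature condition (compare \cite{baran}) whose spatial linear problem is
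\begin{equation}
\chi_x=E_+\psi\;,\qquad\psi_x=-\tfrac12\gamma\lambda^2E_-\chi\;.\label{linear}
\end{equation}
As in \cite{BD}, we obtain the charges from a path ordered exponential. Let $(\chi,\psi)$ and $(\tilde\chi,\tilde\psi)$ be the solutions, in powers of $\lambda$, which tend to $(0,1)$ at $-\infty$ and at $+\infty$ respectively. Their Wronskian $Z=\chi\tilde\psi-\psi\tilde\chi=\chi(+\infty)$ is
\begin{equation}
Z=\sum_{j\geq0}\left(-\frac{\gamma\lambda^2}2\right)^j\int_{x_0<\cdots<x_{2j}}dx_0\cdots dx_{2j}\,E_+(x_0)E_-(x_1)E_+(x_2)\cdots E_+(x_{2j})\;.\label{Z}
\end{equation}
The coefficient of $\lambda^n$ is a finite sum of convergent integrals and has the form (\ref{charge}). The expansion begins with
\[
Z=M+\lambda\int dx\,uv+\lambda^2H+\lambda^3\int dx\left[\frac16vu^3+u\bigl(e+v\,(W*v)+\gamma w\bigr)\right]+\cdots\;.
\]
For $\sigma=0$ and $\gamma=1$, the last term displayed is $H_4$ of \cite{BD}, apart from a multiple of the formal Casimir $\int dx\,u$ which makes it converge.

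To prove involution, we introduce
\[
S=E_+\psi\tilde\psi\;,\qquad R=\tfrac12\gamma\lambda^2E_-\chi\tilde\chi\;,\qquad N=\chi\tilde\psi+\psi\tilde\chi\;,\qquad y=v_x/v\;.
\]
The coefficients of $S$ and $R$ lie in $v\cO$, while $N\to\pm Z$ at $\pm\infty$. Varying (\ref{linear}), we find
\[
Z_u=\lambda(S-R)\;,\qquad vZ_v=(\tfrac12+s)S+(\tfrac12-s)R\;.
\]
The linear problem also gives $N_x=2(S-R)$ and
\begin{align*}
S_x&=\left[(\tfrac12+s)y+\lambda u_x\right]S-\tfrac12\gamma\lambda^2vN\;,\\
R_x&=\left[(\tfrac12-s)y-\lambda u_x\right]R+\tfrac12\gamma\lambda^2vN\;,\\
v\,\partial Z_v&=\sigma\lambda^2y(S+R)+\lambda u_x\left[(s+\tfrac12)S+(s-\tfrac12)R\right]-\gamma\lambda^2s\,vN\;.
\end{align*}
Using these relations and $s^2-s'^2=\sigma(\lambda^2-\lambda'^2)$, a comparison of the coefficients of the products $SS',SR',SN',\dots$ shows that
\[
(\lambda^2-\lambda'^2)\left(Z_u\,\partial Z'_v-Z'_u\,\partial Z_v\right)=\partial\Theta\;,
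\]
where
\begin{align*}
\Theta={}&\frac{\lambda\lambda'}v\Bigl[(\lambda-\lambda')(s'-s)(SS'+RR')+(\lambda+\lambda')(s+s')(SR'+RS')\Bigr]\\
&-\tfrac12\gamma\lambda^2\lambda'^2(\lambda s'+\lambda's)NN'\;.
\end{align*}
Since $\Theta$ has the same limit at both ends, $\{Z,Z'\}=0$.

The case $b>0$ is reduced to this one by the change of coordinate $x\to x+bm$. This shifts the position of each particle by a function of its label $m$, and so preserves the bracket. It replaces $1/v$ by $1/v+b$ and changes the Coulomb energy only by a function of the Casimir $M$. In (\ref{Z}), it amounts to multiplying $E_\pm$ by $(1+bv)^{\frac12\mp s}$.

We turn next to (\ref{famII}). Let $T$ denote convolution with ${\rm p.v.}\,\frac\nu\pi\coth\nu x$. Then $T$ is skew symmetric and $\Lambda=\partial T$ is symmetric. For Schwartz functions, $T$ satisfies the Cotlar identity
\begin{equation}
T(fTg+gTf)=(Tf)(Tg)-fg-\frac{\nu^2}{\pi^2}\int dx\,f\int dx\,g\;.\label{cotlar}
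\end{equation}
Setting $g=f$, multiplying by $f$ and integrating, we obtain
\begin{equation}
3\int dx\,f(Tf)^2=\int dx\,f^3+\frac{\nu^2}{\pi^2}\left(\int dx\,f\right)^3\;.\label{cube}
\end{equation}

Write $k=\hbar^2/4$, $a=\beta^2/6$ and $c=\hbar\beta$, where $\hbar$ and $\beta$ are both real or both imaginary. We use the hydrodynamic form of the Lax operator of \cite{GL,CFL}, and take its resolvent as the generating function, as in \cite{KLV}. Thus, let
\[
{\cal L}\phi=u\phi-i\hbar\cP\phi+i\beta T(v\phi)\;,\qquad\cP=\partial+\tfrac12y\;,
\]
and let $\tilde{\cal L}$ be the same operator with $i\to-i$. It is the transpose of ${\cal L}$ for the measure $v\,dx$. In powers of $1/\lambda$, define
\[
\phi=({\cal L}-\lambda)^{-1}1\;,\qquad\tilde\phi=(\tilde{\cal L}-\lambda)^{-1}1\;,\qquad Z=\int dx\,v\phi=\int dx\,v\tilde\phi\;.
\]
The coefficients $\int dx\,v{\cal L}^n1$ are real and, after division by $n!$, have the form (\ref{charge}). For $n=1$ we get the momentum. For $n=2$ we get $\int dx\,v[u^2+(\beta Tv-\frac12\hbar y)^2]$, which by (\ref{cube}) is $2H$ plus a multiple of $M^3$.

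Let $G=1-i\beta T(v\phi)$ and $\tilde G=1+i\beta T(v\tilde\phi)$. The defining equations read
\[
(u-\lambda-i\hbar\cP)\phi=G\;,\qquad(u-\lambda+i\hbar\cP)\tilde\phi=\tilde G\;.
\]
For $Q=v\phi\tilde\phi'$, they imply
\begin{equation}
v(\tilde\phi'G-\phi\tilde G')=-i\hbar Q_x-(\lambda-\lambda')Q\;.\label{Q}
\end{equation}
Varying the resolvent and using (\ref{Q}) at $\lambda'=\lambda$, we find
\[
Z_u=-v\phi\tilde\phi\;,\qquad Z_v=\tfrac12(\phi\tilde G+\tilde\phi G)\;,\qquad i\hbar\,\partial Z_u=v(\tilde\phi G-\phi\tilde G)\;.
\]
With $\tilde Q=v\phi'\tilde\phi$, the bracket is therefore
\[
i\hbar\{Z,Z'\}=\int dx\,\bigl(\tilde Q\,G\tilde G'-Q\,G'\tilde G\bigr)\;.
\]
Applying $i\beta T$ to (\ref{Q}) and using (\ref{cotlar}), we obtain
\[
G\tilde G'=1+\frac{\beta^2\nu^2}{\pi^2}ZZ'+\beta^2vQ+\hbar\beta\Lambda Q-i\beta(\lambda-\lambda')TQ\;.
\]
The formula for $G'\tilde G$ follows by exchanging $\lambda$ and $\lambda'$, which turns $Q$ into $\tilde Q$. In the bracket, the last three terms cancel in pairs. The first two cancel as well, since integrating (\ref{Q}) gives $\int dx\,Q=(Z-Z')/(\lambda-\lambda')=\int dx\,\tilde Q$. Hence $\{Z,Z'\}=0$, and (iii) implies (ii).

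\section{The Cubic Charge:}

In this section and the next two, we assume that a charge $I$ of degree $n\geq3$ exists. The shift $u\to u+u_0$ preserves (\ref{bracket}) and changes $H$ by multiples of the momentum and the mass. The coefficient of $u_0^{n-3}$ in $I[u+u_0,v]$ is therefore a charge of degree three. Since $u\to-u$ preserves $H$ and reverses the bracket, the odd part of this charge is again a charge. We may thus take
\[
I=\frac16\int dx\,vu^3+I_1\;,
\]
where $I_1$ is linear in $u$. We write $\delta I_1/\delta u=vJ$, where $J\in\cO$ depends only on the density.

It is convenient to use $m$ as the independent variable. A density of mass $M$ is then described by the position $X(m)$, and $\tau=X_m=1/v$. Let us fix one density $X_0$. We will work on the convex set $\cX$ of all $X=X_0+\xi$ with $X_m>0$, where $\xi$ is a test function on $(-M/2,M/2)$. We write $\langle f,g\rangle=\int dm\,fg$, and primes now denote derivatives.

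The local part of $U$ is $\int dm\,(\epsilon+\frac12\kappa\tau_m^2)$, where $\epsilon(\tau)=e/v$ and $\kappa(\tau)=Kv^5$. Both $p=-\epsilon'$ and $\kappa$ tend to zero as $\tau\to\infty$. The equations of motion become $X_t=u$, $u_t=F$, with
\[
F=-\Pi_m-W'*v\;,\qquad\Pi=p+\kappa\tau_{mm}+\tfrac12\kappa'\tau_m^2\;.
\]
For a test function $u$, the parts of $\{I,H\}=0$ of degree two and zero in $u$ are
\begin{align}
\frac d{d\theta}\bigl\langle J[X+\theta u],u\bigr\rangle\Big|_{\theta=0}&=-\frac12\langle u^2,F\rangle\;,\label{first}\\
\Phi\equiv\langle J,F\rangle&=0\;.\label{second}
\end{align}

The first equation can always be solved. Let
\[
\Jl=\epsilon+\tfrac12\kappa\tau_m^2+(\alpha\tau_m)_m\;,\qquad\alpha(\tau)=2\int_\tau^\infty\kappa\;.
\]
After integration by parts, $\Jl$ contributes $-\langle uu_m,\Pi\rangle$ to the left hand side of (\ref{first}). Since $W'$ is odd, $\frac12W*v$ contributes $\frac12\langle u^2,W'*v\rangle$. Their sum is therefore a particular solution.

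The difference $Y=J-\Jl-\frac12W*v$ is such that $\langle Y[X+\theta u],u\rangle$ does not depend on $\theta$. By convexity,
\[
\bigl\langle Y[X_1]-Y[X_2],X_1-X_2\bigr\rangle=0\;,\qquad X_1,X_2\in\cX\;.
\]
For $A(\xi)=Y[X_0+\xi]-Y[X_0]$, this gives first $\langle A(\xi),\xi\rangle=0$ and then $\langle A(\xi),\eta\rangle=-\langle A(\eta),\xi\rangle$. The right hand side is linear in $\xi$, and a small multiple of any test function is allowed as $\eta$. Hence $A$ extends to a linear skew symmetric map from test functions to smooth functions, and
\begin{equation}
J=\Jl+\tfrac12W*v+Y[X_0]+A\xi\;.\label{J}
\end{equation}
The last two terms form a Killing vector of the flat kinetic metric, as in the theory of particles \cite{oshima,braden}. Here, however, $A$ is an unknown operator, and the Coulomb gas owes its charge to this freedom.

It remains to analyze (\ref{second}), which now reads
\begin{align}
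\Phi={}&\int dm\,\Pi\,\partial_m\Jl-\int dx\,\bigl(v\Jl-\tfrac12\Pi\bigr)(W'*v)\nonumber\\
&-\frac12\int dx\,v\,(W*v)(W'*v)+\bigl\langle Y[X_0]+A\xi,F\bigr\rangle=0\;.\label{Phi}
\end{align}
We will do this by varying $X$ in three regions, then in two, and finally in one. For this we need Peetre's theorem \cite{peetre}. It states that a linear map from test functions to smooth functions which does not enlarge supports is a differential operator with smooth coefficients and of locally finite order.

\section{The Pair Potential:}

In this section, we show that $W=c\Lambda-\frac\gamma2|x|$ for some $c,\nu,\gamma$.

Take three test functions $\xi_1,\xi_2,\xi_3$ of unit integral, supported in disjoint intervals ordered from left to right. We differentiate (\ref{Phi}) once along each of them, at an arbitrary point of $\cX$. The three changes of $v$ have disjoint supports, so that local expressions are additive in them. The first two terms of (\ref{Phi}) then involve at most two of the variations at a time and drop out. For the same reason, the third mixed derivative of $F$ vanishes. The second mixed derivative of $F$ along $\xi_i,\xi_j$ is
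\[
\xi_i(m)\int dm'\,W'''\bigl(X(m)-X(m')\bigr)\xi_j(m')+(i\leftrightarrow j)\;.
\]

We may choose $X$ as close as we wish to constants $x_1<x_2<x_3$ on the three supports. Write $W_{ij}=W(x_i-x_j)$ and $A_{ik}=\langle\xi_i,A\xi_k\rangle=-A_{ki}$. The symmetrized kernel of the third integral in (\ref{Phi}) is $\sum_i\partial_i(W_{ij}W_{ik})$, where $\{i,j,k\}=\{1,2,3\}$. In the limit, we obtain
\[
\sum_i\partial_i^2\left(W'_{ij}W'_{ik}\right)=2\sum_{(i,j,k)}A_{ik}W'''_{ij}\;,
\]
where the last sum runs over all six permutations. Let $f$ be the restriction of $W'$ to the positive axis, and let $x=x_2-x_1$, $y=x_3-x_2$, $z=x+y$. For all $x,y>0$, we then have
\begin{align}
&f''(x)\bigl[f(z)-f(y)+C_1\bigr]+f''(y)\bigl[f(z)-f(x)+C_2\bigr]+f''(z)\bigl[f(x)+f(y)+C_3\bigr]\nonumber\\
&\qquad+2\bigl[f'(x)f'(y)+f'(x)f'(z)+f'(y)f'(z)\bigr]=0\;,\label{fe}
\end{align}
with
\begin{equation}
C_1=2(A_{13}-A_{23})\;,\qquad C_2=2(A_{13}-A_{12})\;,\qquad C_3=2(A_{12}+A_{23})\;.\label{C}
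\end{equation}
Any constant $f$ solves (\ref{fe}), and this is the Coulomb potential. Let us now suppose that $f$ is not constant.

We first find the behavior of $f$ at the origin. Fix $y$ with $f'(y)\neq0$, and regard (\ref{fe}) as a linear differential equation for $f(x)$. Its coefficients and its inhomogeneous term are smooth up to $x=0$. If $C_1\neq0$, the origin is a regular point and $f$ is smooth up to it. If $C_1=0$, the equation takes the form
\[
xf''+(4+xr_1)f'+xr_2f=r_3\;,
\]
with smooth $r_j(x)$. For any smooth $r_3$ and any prescribed $f(0)$, this has a solution which is smooth up to the origin. It is obtained from the Volterra equation
\[
f'(x)=e^{-\varrho(x)}\int_0^1d\theta\,\theta^3\left[e^{\varrho}(r_3-xr_2f)\right](\theta x)\;,\qquad\varrho'=r_1\;.
\]
Next, with $f_j=f^{(j)}(y)$, the homogeneous part of (\ref{fe}) for $C_1=0$ sends $x^r$ to a function with the expansion
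\begin{equation}
r(r+3)\left(f_1x^{r-1}+\tfrac12f_2x^r\right)+\sum_{j\geq3}\frac{(r+j)(r+j-1)}{j!}\,f_j\,x^{r+j-2}\;.\label{monomial}
\end{equation}
For $r=-3$ this is smooth, so that a second homogeneous solution is $x^{-3}$ plus a smooth function. In every case, therefore,
\[
f=\omega x^{-3}+\omega_0+\omega_1x+\omega_2x^2+\cdots\;,
\]
where the terms after the first form the Taylor series of a smooth function, and $\omega C_1=0$.

Using (\ref{monomial}), the coefficients of $x^0$ and $x^1$ in (\ref{fe}) give two equations in $y$,
\begin{gather}
\frac\omega{60}f^{(5)}+(f^2)''+(C_2+C_3)f''+4\omega_1f'+2C_1\omega_2=0\;,\label{E0}\\
\frac\omega{120}f^{(6)}+(f+\omega_0+C_3)f'''+3f'f''+2\omega_1f''+10\omega_2f'+6C_1\omega_3=0\;.\nonumber
\end{gather}
Subtracting half the derivative of the first from the second, we obtain
\begin{equation}
\left[\omega_0+\tfrac12(C_3-C_2)\right]f'''+10\omega_2f'+6C_1\omega_3=0\;.\label{E1}
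\end{equation}

Let us show that $\omega=0$ is impossible. If the coefficient of $f'''$ or of $f'$ in (\ref{E1}) is not zero, then $f$ is an exponential polynomial. The square of an extreme exponential cannot cancel in (\ref{E0}), and so $f$ is a polynomial. Counting degrees in (\ref{E0}) shows that $f$ is affine, and (\ref{E0}) then reads $6\omega_1^2=0$. If instead both coefficients vanish, $h=f-\omega_0$ satisfies
\[
(h^2+2C_2h)''+4\omega_1h'=0\;.
\]
At the origin this again gives $6\omega_1^2=0$. Then $h^2+2C_2h$ is affine, with zero value and slope at the origin, so that $h=0$. In both cases $f$ is constant, contrary to our assumption.

Thus $\omega\neq0$ and $C_1=0$. Exchanging $x$ and $y$ in (\ref{fe}) gives $(C_1-C_2)(f''(x)-f''(y))=0$, so that $C_2=0$. The singular terms of (\ref{E1}) give $C_3=-2\omega_0$ and $\omega_2=0$. Consequently, $h=f-\omega_0$ solves (\ref{fe}) with all $C_j=0$.

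Near the origin, another solution is $h_*=-\frac12\omega\wp'$, because the addition theorem for the Weierstrass function says that $\sum_i\partial_i(\wp_{ij}\wp_{ik})=0$. We choose the two real invariants of $\wp$ so that $d=h-h_*=\omega_4x^4+O(x^5)$. On the diagonal $y=x$, both solutions satisfy
\[
h''(x)\bigl[h(2x)-h(x)\bigr]+h''(2x)h(x)+2h'(x)h'(2x)+h'(x)^2=0\;.
\]
The leading term in the difference of the two equations is $\frac38\omega\omega_4x^{-1}$, and so $\omega_4=0$. From (\ref{E0}), we also have
\[
\frac\omega{60}d^{(5)}+\bigl[(h+h_*)d\bigr]''+4\omega_1d'=0\;.
\]
This is a Fuchsian equation with the indicial polynomial $(r-3)(r-4)[r(r-1)(r-2)+120]$, which has no root $r\geq5$. Hence $d$ vanishes to infinite order at the origin. By Gronwall's inequality, a nonzero solution of a Fuchsian equation cannot do so, and therefore $d=0$ near the origin.

By uniqueness for (\ref{E0}), the equality $h=h_*$ continues up to the first positive pole of $\wp$. As $h$ is smooth, there is no such pole. The only Weierstrass functions with real invariants and no real period are $\nu^2/3+\nu^2/\sinh^2\nu x$ and the limit $1/x^2$. Away from the origin, we have thus obtained, modulo a constant,
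\begin{equation}
W=c\Lambda-\frac\gamma2|x|\;,\qquad c=\frac{\pi\omega}2\;,\quad\gamma=-2\omega_0\;.\label{W}
\end{equation}
The constant solutions $f$ are included as $c=0$. A remainder supported at the origin is even and is the second derivative of a locally integrable function. It is therefore a multiple of $\delta(x)$, which we absorb into $e$.

When $c\neq0$, we have learnt something about $A$ as well. Equation (\ref{C}) gives $A_{12}=A_{13}=A_{23}=\gamma/4$ for every choice of the test functions. Off the diagonal, the kernel of $A$ is thus $-\frac\gamma4\sgn(m-m')$. On the other hand, the Coulomb part of $\frac12W*v$ is
\begin{equation}
-\frac\gamma4\int dm'\,|X(m)-X(m')|=-\frac\gamma2mX+\frac\gamma4\int dm'\,\sgn(m-m')X(m')\;.\label{coulombJ}
\end{equation}
The two non-local terms cancel in (\ref{J}), and Peetre's theorem leads to
\begin{equation}
J=\hat J+\frac c2\Lambda v\;,\qquad\hat J=\Jl-\frac\gamma2mX+DX+b_0(m)\qquad(c\neq0)\;.\label{Jhat}
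\end{equation}
Here $D$ is a skew symmetric differential operator in $m$, and $b_0$ is a fixed smooth function.

\section{Pressure and Capillarity:}

We now show that $c=0$ leads to (\ref{famI}) and that $c\neq0$ leads to (\ref{famII}). In both cases, we write $P=\Pi+\gamma w$. This is the pressure with its Coulomb part included, so that $F=-P_m-c(\Lambda v)_x$.

We will repeatedly use the following remark. The jet of $\tau>0$ at a point can be changed at will within $\cX$, by a variation of arbitrarily small support. Hence, if a local functional of $\tau$ is constant on $\cX$, its variational derivative is a constant. If the functional is affine, its variational derivative depends only on $m$. Let the weight of a monomial be the number of derivatives of $\tau$ in it, counted with order. In either case, the part of highest positive weight in the density must be a total derivative when its explicit dependence on $m$ is frozen.

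\medskip
\noindent{\bf The case $c=0$.} Here $\gamma\neq0$. If $p=K=0$, we are in (\ref{famI}), and so we assume otherwise. By (\ref{J}) and (\ref{coulombJ}),
\[
\Phi=\int dm\,P\left(\partial_m\Jl-\tfrac12\gamma m\tau+\partial_mY[X_0]+\partial_mA\xi\right)\;.
\]

Let $\xi_1$ be constant on an open interval $\Omega$, and let $\xi_2$ be supported in $\Omega$. The changes in $\tau$ have disjoint supports. The mixed difference of $\Phi$ is therefore
\[
\int dm\,(\Delta_2\Pi)\,\partial_mA\xi_1+\int dm\,(\Delta_1\Pi)\,\partial_mA\xi_2=0\;,
\]
where $\Delta_i$ denotes the change produced by $\xi_i$. The second term is linear in $\xi_2$. With $\varphi=\partial_mA\xi_1$, the functional
\[
\int dm\,\varphi\Pi=\int dm\left[\varphi\left(p-\tfrac12\kappa'\tau_m^2\right)-\varphi'\kappa\tau_m\right]
\]
is thus affine in $\xi_2$. If $\varphi\neq0$ somewhere in $\Omega$, our remark gives $\kappa'=0$, and so $\kappa=0$. It then gives $p''=0$, and so $p=0$, which we have excluded.

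It follows that $\partial_mA\xi$ vanishes wherever $\xi$ is locally constant. By Peetre's theorem, $\partial_mA=L\partial_m$ for a differential operator $L$. Moreover, $L\partial_m^2=\partial_mA\partial_m$ is skew symmetric, so that the local order $r$ of $L$ is odd. With a fixed function $b_0(m)$, we now have the local functional
\begin{equation}
\Phi=\int dm\,(\Pi+\gamma w)\left(\partial_m\Jl-\tfrac12\gamma m\tau+L\tau+b_0\right)\;.\label{PhiC}
\end{equation}

Suppose that $K\not\equiv0$ and $r\geq5$, or that $K\equiv0$ and $r\geq3$. The part of highest weight is then proportional to $(\kappa\tau_{mm}+\frac12\kappa'\tau_m^2)\partial_m^r\tau$ or to $p\,\partial_m^r\tau$ respectively. Expand it about a constant $\tau$ and integrate its cubic term on three plane waves with wave numbers $1,1,-2$. The result is a nonzero multiple of $(2-2^r)\kappa'$ or of $(2-2^r)p''$. Its vanishing would again give $\kappa=0$ or $p=0$. Thus $r\leq3$ if $K\not\equiv0$, and $r\leq1$ if $K\equiv0$.

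For $K\not\equiv0$, let $g_3(m)$ be the coefficient of $\partial_m^3$ in $L$, and put $\hat\alpha=\alpha+g_3$. The part of weight five is
\[
\left(\kappa\tau_{mm}+\tfrac12\kappa'\tau_m^2\right)\left(\hat\alpha\tau_{mmm}-5\kappa\tau_m\tau_{mm}-\tfrac32\kappa'\tau_m^3\right)\;.
\]
Modulo total derivatives, it is a combination of $\tau_m\tau_{mm}^2$ and $\tau_m^5$. The first coefficient is $-\frac32\kappa'\hat\alpha-4\kappa^2$, and it must vanish. On an interval where $\kappa\neq0$, this shows that $g_3$ is constant. Since $\hat\alpha'=-2\kappa$, it also shows that $\hat\alpha^{-1/3}$ is affine, so that on this interval
\begin{equation}
\kappa=k(\tau-\tau_*)^{-4}\;,\qquad k\neq0\;.\label{kappa}
\end{equation}
We absorb $g_3$ into $\alpha$, after which $L$ has order at most one.

In both cases, the skew symmetry of $L\partial_m^2$ now requires
\[
L=g\,\partial_m+\tfrac32g'\;,\qquad g'''=0\;.
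\]
The term $\Pi\,\partial_m\Jl$ in (\ref{PhiC}) contributes only weights three and five to the variational derivative, and so it separates from the rest. Put $\ell=\frac12(3g'-\gamma m)$. Modulo total derivatives and functions of $m$, the remaining density is
\begin{align}
&-\tfrac12\bigl[\kappa'(\ell\tau+b_0)+(2\ell+g'-\gamma m)\kappa\bigr]\tau_m^2-\kappa\,(\ell'\tau+b_0')\,\tau_m\nonumber\\
&+(g'+\gamma m)\epsilon+(\ell\tau+b_0)\,p+\gamma\bigl[\ell w-(gw)'\bigr]\tau\;.\label{rest}
\end{align}

If $K\not\equiv0$, the coefficient of $\tau_m^2$ must vanish. By (\ref{kappa}), this gives $b_0=-\ell\tau_*$ and $g'=0$. Then $b_0$ is affine in $m$, and the term linear in $\tau_m$ is a total derivative. In both cases, therefore, the $\tau$ derivative of the second line of (\ref{rest}) is a constant. If $K\equiv0$, we apply $\partial_\tau^2\partial_m^2$ to this line and find $b_0''p''=0$, so that $b_0$ is affine here too.

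The first two terms of the second line are now affine in $m$. The coefficient of $m^3$ in $\ell w-(gw)'$, which equals $\frac14(g''+\gamma)$, must then vanish. Hence $g''=-\gamma\neq0$. This contradicts $g'=0$, and we conclude that $K\equiv0$.

Finally, we have $\ell'=-2\gamma$, and the coefficient of $m$ shows that $(b_0'-2\gamma\tau)\,p$ is affine in $\tau$. Since $p\to0$ as $\tau\to\infty$, we obtain $p=\sigma/(\tau+b)$. Smoothness for all $\tau>0$ requires $b\geq0$. This is (\ref{famI}).

\medskip
\noindent{\bf The case $c\neq0$.} We substitute (\ref{Jhat}) into (\ref{second}). The term in $c^2$ is $\frac14c^2\int dx\,v_x(Tv_x)^2$, which is local by (\ref{cube}). Thus
\begin{equation}
\Phi=\int dm\,P\hat J_m+\frac{c^2}{12}\int dx\,v_x^3-c\int dx\,q\,(\Lambda v)_x\;,\qquad q=v\hat J-\tfrac12P\;.\label{PhiS}
\end{equation}
The quantity $q$ is a function of $x$ and of the jet of $m(x)$, and only the last term of $\Phi$ is non-local.

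Let us change the density in two disjoint compact intervals $\Omega_1,\Omega_2$ of the $x$ axis, keeping the mass in each fixed. The mixed difference of (\ref{PhiS}) gives
\begin{equation}
\int dx\,(\Delta_1q)\,(\Lambda\Delta_2v)_x+\int dx\,(\Delta_2q)\,(\Lambda\Delta_1v)_x=0\;.\label{two}
\end{equation}
A test function $f$ supported in $\Omega_1$ is determined by its pairings with all the $(\Lambda\Delta_2v)_x$. Indeed, if these vanish, then $Tf$ is a polynomial on $\Omega_2$. But $Tf$ continues analytically to a thin strip cut along $\Omega_1$, and its jump across the cut is proportional to $f$. Hence $f=0$.

The second term of (\ref{two}) is linear in $\Delta_1v$, and so the same is true of $\Delta_1q$. In other words, at each $x$, the function $q$ is affine in $m,v,v_x,\dots$. We now impose this condition, starting from the highest derivatives.

A leading term $g_j(m)\partial_m^j$ of $D$, with $j\geq4$, would contribute $-g_jv^{-j}\partial_x^{j-1}v$ as the highest derivative in $q$. This is not affine, and so $D$ has order at most three. The part of $q$ of weight two is
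\[
\left(\frac{\alpha+g_3}\tau-\frac\kappa2\right)\tau_{mm}-\left(\frac{3\kappa}{2\tau}+\frac{\kappa'}4\right)\tau_m^2\;.
\]
It must be a constant multiple of $v_{xx}=-\tau^{-4}\tau_{mm}+3\tau^{-5}\tau_m^2$, say $-\frac k6v_{xx}$. Comparing coefficients and using $\alpha'=-2\kappa$, we find
\[
\tau\kappa'+5\kappa=k\tau^{-4}\;,\qquad\tau\kappa'+6\kappa=2k\tau^{-4}\;.
\]
Therefore $\kappa=k\tau^{-4}$, which means $K=k/v$, and then $g_3=0$.

By skew symmetry, $D=g\,\partial_m+\frac12g'$, and we are left with
\[
q=-\tfrac16kv_{xx}+e-\tfrac12p+g-\tfrac12\gamma w+v\left[\tfrac12(g'-\gamma m)x+b_0\right]\;.
\]
The condition $q_{mv}=0$, for all $x$ and $m$, gives $g''=\gamma$ and $b_0'=0$. The condition $q_{mm}=0$ then gives $g''=-\gamma/2$. Consequently, $\gamma=0$ and $g=g_0+g_1m$, so that the two potentials in (\ref{W}) cannot coexist. The condition $q_{vv}=0$ says that $3e-v\,de/dv$ is affine. In view of the behavior at $v=0$, this means $e=av^3$, modulo a linear term.

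The terms of $q$ proportional to $v_{xx}$, $v$ and $1$ do not contribute to (\ref{PhiS}). The non-local term thus reduces to
\[
-cg_1\int dx\,\left(m+\tfrac12xv\right)(\Lambda v)_x\;.
\]
This is a quadratic form in $v$, with a kernel proportional to $g_1(x\Lambda'-4\Lambda)$. By (\ref{two}), the second derivative of the kernel vanishes for $x\neq0$. Since $x\Lambda'-4\Lambda\sim6/(\pi x^2)$ near the origin, we must have $g_1=0$.

The constants $g_0$ and $b_0$ do not contribute to the first term of (\ref{PhiS}) either. With $y=v_x/v$ once more, we have
\[
\Pi=2av^3-kvy_x\;,\qquad\Jl=av^2-\tfrac23ky_x-\tfrac16ky^2\;.
\]
In $\Pi\,\partial_x\Jl$, the term in $a^2$ is a total derivative, and so is the term in $k^2$, which equals $\frac13k^2(vy_x^2)_x$. The mixed term integrates to $-2ak\int dx\,v_x^3$. Hence
\[
\Phi=\left(\frac{c^2}{12}-2ak\right)\int dx\,v_x^3\;.
\]
The integral is not constant on $\cX$, and so $c^2=24ak$. This is (\ref{famII}), and the proof that (i) implies (iii) is complete.

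\section{Conclusion:}

We have classified the non-local gases (\ref{gas}) which admit a charge of the form (\ref{charge}) beyond the momentum and the energy. One such charge fixes the pair potential, the pressure and the capillarity up to a few constants, and it implies commuting charges of all degrees.

In particular, among the gases whose pressure comes entirely from a non-local pair potential, the gas of \cite{BD} is the only one with such a charge, up to the sign and strength of the coupling. Its series survives the addition of a polytropic pressure only in the isothermal case, where it is given by (\ref{Z}). It does not survive any capillarity in our class, including the quantum pressure of the Schr\"odinger-Poisson equation. Screened Coulomb, logarithmic and non-constant smooth potentials have no such charge, whatever local terms accompany them. The inverse square potential has one only when it is accompanied by the two local terms in (\ref{famII}).

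The theorem concerns charges with the leading term $\int dx\,vu^n$, and it does not exclude solvability of other kinds. For example, the pressureless gas with $W=x^2$ is linear in the mass coordinate, although it has no charge of this form with $n\geq3$. We have also worked only with clouds of finite mass on the line. On a circle, periodic Weierstrass potentials become available, while the Coulomb potential acquires a neutralizing background. The classification in that setting, and its extension to forces involving three or more bodies, are left open.

\end{document}
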